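# A short proof that CMC triharmonic hypersurfaces in space forms are minimal or have constant scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Yang proved that a triharmonic hypersurface of constant mean curvature is minimal in hyperbolic space, and is minimal or has constant scalar curvature in the sphere. In Euclidean space they obtained minimality under an extra hypothesis on the dimension or on the kernel of the shape operator. We give a short proof of these results that also removes the extra hypothesis. Along a fibre of the Gauss map, the inverse of the nonzero part of the shape operator is an affine function of position. The theorem follows from a change of sign when the ambient space is curved, and from a comparison of degrees when it is flat.

## 1. Introduction

Let $M^n$ be a connected hypersurface immersed in a space form $N^{n+1}(c)$. Denote by $\nu$ a unit normal and by $A$ the shape operator, and put
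$$nH=\operatorname{tr}A,\qquad S=\operatorname{tr}A^2 .$$
The hypersurface is *CMC* if $H$ is constant. It is *triharmonic* if the immersion is a critical point of $\frac12\int|\bar\nabla\tau|^2$, where $\tau$ is the tension field and the metric of $M$ is held fixed.

**Previous results.** Maeta [7] proved that compact CMC triharmonic hypersurfaces are minimal when $c\le0$. Montaldo, Oniciuc and Ratto [9] reached the same conclusion for constant $S$, without compactness, and settled the case $n=2$. Chen and Guan [1, 2] proved that a nonminimal CMC triharmonic hypersurface has constant scalar curvature if it has at most three distinct principal curvatures, or if it has four and $\dim\ker A\le1$.

The strongest results known to me are those of Fu and Yang [6, Theorems 1.5, 1.6, 1.8 and 1.9]. They show that a CMC triharmonic hypersurface

- in $\mathbb H^{n+1}$ is minimal;
- in $\mathbb S^{n+1}$ is minimal or has constant scalar curvature;
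- in $\mathbb R^{n+1}$ is minimal, provided that $\dim\ker A\le1$ or $n=5$.

Fu, Luo and Yang [5] recently found nonminimal triharmonic cones in $\mathbb R^{n+1}$ for every $n\geq3$, so the CMC hypothesis cannot be dropped there.

We prove the following.

**Theorem.** *Let $M^n$ be a CMC triharmonic hypersurface in $N^{n+1}(c)$.*

1. *If $c\le0$, then $M$ is minimal.*
2. *If $c>0$ and $M$ is not minimal, then $S=\frac n2\bigl(c+\sqrt{c^2+4cH^2}\bigr)$. In particular, the scalar curvature $n(n-1)c+n^2H^2-S$ is constant.*

No assumption is made on completeness, on the dimension, or on the principal curvatures.

**What is new.** The main contribution is the proof. The argument in [6] computes the connection coefficients of a principal frame, proves an infinite family of moment identities by induction, and analyses Vandermonde systems case by case. For $\mathbb R^6$ it also needs a separate elimination and the theorem of [1]. The proof below has none of these steps and never diagonalizes $A$. Apart from the triharmonic equations, it uses only the rank theorem, the identity theorem and the degree of a rational function.

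The proof also gives the Euclidean statement in every dimension, with no hypothesis on $\ker A$. To my knowledge this is new for $n\ge6$. It establishes Maeta's $k$-harmonic conjecture [7] for CMC hypersurfaces when $k=3$.

**Sources of the ideas.** Step 1 below is the classical formula for the shape operator in the Gauss parametrization, due to Sbrana and to Dajczer and Gromoll [3]. We derive it in full. The idea of continuing curvature identities analytically, without extending the hypersurface, also appears in recent work on biharmonic hypersurfaces [4, 10], where it is applied to a nonlinear system of ODEs. No result of those papers is used.

## 2. The equations

We write $\Delta=\operatorname{div}\nabla$. By [9], a hypersurface with constant $H\neq0$ is triharmonic if and only if
$$A\nabla S=0,\tag{1}$$
$$\Delta S=S^2-ncS-n^2cH^2.\tag{2}$$

For completeness we recall the derivation. Let $\bar\Delta=-\operatorname{tr}\bar\nabla^2$, and let $e_a$ be a local orthonormal frame of $M$. The Euler–Lagrange equation (see [8]) is $\tau_3=0$, where
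$$\tau_3=\bar\Delta^2\tau-\sum_aR^N(\bar\Delta\tau,e_a)e_a-\sum_aR^N(\bar\nabla_{e_a}\tau,\tau)e_a .$$
Here $\tau=nH\nu$. The Codazzi equation gives $\operatorname{div}A=n\nabla H=0$, so $\bar\Delta(f\nu)=(Sf-\Delta f)\nu+2A\nabla f$ for every function $f$. Therefore
$$\tau_3=nH\bigl[(S^2-\Delta S-ncS-n^2cH^2)\nu+2A\nabla S\bigr].$$

## 3. Proof of the theorem

Assume $H\ne0$, so that $S>0$. It suffices to show that $S$ is constant. Indeed, (2) then reads $S^2=c\,(nS+n^2H^2)$. This forces $c>0$, and the positive root is the value stated in the theorem.

Suppose that $S$ is not constant. In the open set $\{\nabla S\ne0\}$, choose a point $p$ at which the rank $r$ of $A$ is largest. Then $A$ has constant rank $r$ near $p$. We have $r>0$ because $H\neq0$, and $r<n$ by (1).

We work near $p$, in the standard model of $N^{n+1}(c)$. This is $\mathbb R^{n+1}$ if $c=0$, and otherwise the quadric $\langle x,x\rangle=1/c$ in Euclidean or Lorentzian $\mathbb R^{n+2}$. The position $x$ and the normal $\nu$ are then vector-valued functions on $M$, with $d\nu=-A$.

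### Step 1. The shape operator along a fibre of the Gauss map

By the rank theorem there are coordinates $(u_1,\dots,u_r,v_1,\dots,v_{n-r})$, centred at $p$, in which $\nu$ depends only on $u$. The $v$-directions span $\ker A$. Put $L=\{u=0\}$.

Write $x_i=\partial x/\partial u_i$, $\nu_i=\partial\nu/\partial u_i$, and so on. The vectors $\nu_i=-Ax_i$ depend only on $u$ and form a basis of $\operatorname{im}A=(\ker A)^\perp$. After a linear change of $u$ they are orthonormal at $p$, and hence along all of $L$.

The function $\rho=\langle x,\nu\rangle$ also depends only on $u$, because $d\rho=\langle x,d\nu\rangle$. If $c\neq0$, then $\rho\equiv0$. Differentiating twice gives
$$\langle x,\nu\rangle=\rho,\qquad \langle x,\nu_i\rangle=\rho_i,\qquad \langle x_j,\nu_i\rangle+\langle x,\nu_{ij}\rangle=\rho_{ij}.\tag{3}$$

On $L$, the first two formulas are $r+1$ independent linear equations for $x$ with constant coefficients, and they are homogeneous if $c\ne0$. They define a totally geodesic submanifold of $N^{n+1}(c)$ of dimension $n-r$. Since $L$ has the same dimension, it is an open subset of this submanifold.

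Along $L$, let $B$ be the symmetric $r\times r$ matrix defined by $A\nu_i=\sum_jB_{ij}\nu_j$. Define a matrix-valued function $R$ on the ambient vector space by
$$R_{ij}(x)=\langle x,\nu_{ij}(0)\rangle-\rho_{ij}(0).$$
This function is **affine** in $x$, and it is **linear** if $c\ne0$. On $L$, the last formula in (3) says that $R_{ij}=-\langle\nu_i,x_j\rangle$. Hence
$$(BR)_{ij}=-\langle A\nu_i,x_j\rangle=-\langle\nu_i,Ax_j\rangle=\langle\nu_i,\nu_j\rangle=\delta_{ij}.$$
So on $L$ we have
$$B=R^{-1},\qquad nH=\operatorname{tr}B,\qquad S=\sum_{i,j}B_{ij}^2.\tag{4}$$

### Step 2. The case $c\neq0$: a change of sign

Let $w$ be a unit vector tangent to $L$ at $p$, and let $\kappa=\sqrt c$, which is imaginary if $c<0$. The geodesic $\cos(\kappa t)\,p+\kappa^{-1}\sin(\kappa t)\,w$ lies in $L$ for small real $t$. Consider
$$F(t)=\operatorname{tr}\Bigl[\bigl(\cos(\kappa t)\,R(p)+\kappa^{-1}\sin(\kappa t)\,R(w)\bigr)^{-1}\Bigr].$$
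Since $R(p)$ is invertible, $F$ is meromorphic on $\mathbb C$. Since $R$ is linear, (4) gives $F(t)=nH$ for small real $t$, and therefore $F\equiv nH$. But $F(t+\pi/\kappa)=-F(t)$. Thus $H=0$, a contradiction.

### Step 3. The case $c=0$: a comparison of degrees

Now $L$ is open in an affine subspace, which we identify isometrically with $\mathbb R^{n-r}$. Let $\nabla_L$ and $\Delta_L$ be its Euclidean gradient and Laplacian, and let $D$ denote the ordinary directional derivative.

By (1), $\langle\nabla S,\nu_i\rangle=0$ on a neighbourhood of $p$ in $M$. In particular $\nabla S=\nabla_LS$ on $L$. Taking the trace of the Hessian of $S$ over $TL$ and over the orthonormal vectors $\nu_i$, we obtain on $L$
$$\Delta S=\Delta_LS+\sum_i\langle D_{\nu_i}\nabla S,\nu_i\rangle=\Delta_LS-\sum_i\langle\nabla S,D_{\nu_i}\nu_i\rangle .$$

The tangent vectors $\nu_i$ and $-\sum_jB_{ij}x_j$ have the same image under $A$, so they differ by a vector in the $v$-directions. As $\nu_i$ does not depend on $v$, it follows that $D_{\nu_i}\nu_i=-\sum_jB_{ij}\nu_{ij}$. On $L$, equation (2) therefore becomes
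$$S^2=\Delta_LS+\sum_{i,j}B_{ij}\,\langle\nabla_LS,\nu_{ij}(0)\rangle.\tag{5}$$

Since $R$ is affine, (4) shows that the $B_{ij}$ and $S$ are restrictions to $L$ of real rational functions on $\mathbb R^{n-r}$. Since $L$ is open, (4) and (5) are identities between rational functions.

For polynomials $P$ and $Q$, put $\deg(P/Q)=\deg P-\deg Q$, using total degrees, with $\deg0=-\infty$. Degrees add under multiplication, the degree of a sum is at most the largest degree of a term, and a partial derivative lowers the degree by at least one.

Let $m=\max_{i,j}\deg B_{ij}$. Then $m\ge0$, because $\operatorname{tr}B=nH$ is a nonzero constant. Moreover $S=\sum B_{ij}^2$ has degree exactly $2m$. To see this, write the $B_{ij}$ over a common denominator; the squares of the real top-degree parts of the numerators cannot cancel.

The left side of (5) thus has degree $4m$. The right side has degree at most
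$$\max\{2m-2,\ m+(2m-1)\}=3m-1<4m .$$
This is a contradiction.

Hence $S$ is constant for every $c$, and the theorem is proved. $\qquad\blacksquare$

## 4. Remarks

**1.** Steps 1 and 2 use triharmonicity only to know that $A$ is singular on an open set. They show that, for $c\ne0$, any connected CMC hypersurface with $\det A=0$ on a nonempty open set is minimal. Round cylinders show that this fails for $c=0$, which is why Step 3 needs equation (2).

**2.** Step 2 also explains the constants in the moment identities of [2] and [6, Lemma 2.4]. Take $c=1$, and put $C=-R(w)R(p)^{-1}$ and $s=\tan t$. For small $s$, the equation $F=nH$ becomes
$$\sum_{q\ge0}\operatorname{tr}\bigl(B(p)\,C^q\bigr)\,s^q=\frac{nH}{\sqrt{1+s^2}} .$$
The coefficient of $s^q$ on the right is $0$ for odd $q$ and $(-1)^{q/2}\frac{(q-1)!!}{q!!}\,nH$ for even $q$. These are the values obtained in [6] by induction.
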